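\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\seq}{\subseteq}
\newcommand{\wsat}{\operatorname{wsat}}
\newcommand{\rhosat}{\operatorname{\rho\text{-}sat}}
\newcommand{\St}{\operatorname{St}}

\title{The power and the limits of linear algebra\\ in weak saturation}
\author{Claude}
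\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main source of lower bounds on weak saturation numbers is Kalai's linear algebraic method. Terekhov extended it to polymatroids and conjectured that the extension is asymptotically tight for every hypergraph. We show that it can fail by a polynomial factor. The $r$-uniform sunflower with $k$ petals of size $p$ has weak saturation number $\Theta(k^{\lceil r/p\rceil})$, while the best bound given by any polymatroid is $\Theta(k^{r/p})$.

More generally, we determine the type of the worst possible gap for every uniformity $r\ge2$ and sparseness $s$. It is bounded if $s=r$ or $r=2$, essentially logarithmic if $s=r-1\ge2$, and polynomial if $s\le r-2$. For graphs we obtain an explicit formula that gives $\wsat(n,H)$ up to an absolute constant factor, for every graph $H$ with at least two edges and every $n\ge3|V(H)|$.
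\end{abstract}

\section{Introduction}

\begin{definition}
Let $\mc H$ be a finite family of non-empty $r$-uniform hypergraphs. A hypergraph $F\seq K_n^r$ is \emph{weakly $\mc H$-saturated} if it can be completed to $K_n^r$ by adding edges one at a time, so that each new edge lies in a copy of a member of $\mc H$ at the moment of its addition. The \emph{weak saturation number} $\wsat(n,\mc H)$ is the smallest number of edges of such an $F$. For $\mc H=\{H\}$ we write $\wsat(n,H)$.
\end{definition}

These numbers go back to Bollob\'as~\cite{Bol}. Their growth in $n$ is governed by the \emph{sparseness} $s(H)$, the minimum size of a vertex set that is contained in exactly one edge of $H$.

\begin{theorem}[\cite{Tuza,ST}]
For every uniform hypergraph $H$ with $s(H)=s\ge1$, the following limit exists and is positive:
\[
w(H)=\lim_{n\to\infty}\wsat(n,H)\Big/\binom n{s-1}.
\]
\end{theorem}

The problem is thus to find $w(H)$, and the difficulty lies in the lower bounds. The tight bounds for cliques~\cite{Lov,Fra,Alon,Kal}, pyramids~\cite{Pik}, balanced complete bipartite graphs~\cite{Kal,KMM} and multipartite hypergraphs~\cite{BTT} were all obtained with linear algebra. Kalai~\cite{Kal} formulated the method for arbitrary matroids. Terekhov and Zhukovskii~\cite{TZ} found an integrality obstruction to this version and bypassed it using multigraphs. Terekhov~\cite{Ter} then gave the following formulation, which includes both earlier ones.

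\begin{definition}
A \emph{polymatroid} on a finite set $E$ is a non-decreasing submodular function $\rho\colon 2^E\to\R$ with $\rho(\emptyset)=0$. It is a \emph{$1$-polymatroid} if $\rho(A)\le|A|$ for all $A$. A polymatroid on the edges of $K_n^r$ is \emph{weakly $\mc H$-saturated} if $\rho(G\setminus\{e\})=\rho(G)$ whenever $G$ is a copy of a member of $\mc H$ and $e\in G$. The largest value of $\rho(K_n^r)$ over weakly $\mc H$-saturated $1$-polymatroids is denoted by $\rhosat(n,\mc H)$.
\end{definition}

\begin{theorem}[\cite{Ter}]
For every uniform hypergraph $H$ with $s(H)=s\ge1$ we have $\rhosat(n,H)\le\wsat(n,H)$, and the following limit exists and is positive:
\[
\lambda(H)=\lim_{n\to\infty}\rhosat(n,H)\Big/\binom n{s-1}.
\]
\end{theorem}

With this method, Terekhov proved the asymptotically optimal lower bound on $\wsat(n,H)$ in terms of the minimum positive codegree. He asked whether $\rhosat(n,H)$ always equals $\wsat(n,H)$, and conjectured that this is at least asymptotically true.

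\begin{conjecture}[{\cite[Section 9]{Ter}}]\label{conj}
For every uniform hypergraph $H$ with $s(H)\ge1$, we have $w(H)=\lambda(H)$.
\end{conjecture}

We show that the two sides can have different orders of magnitude, even for very simple hypergraphs. The \emph{sunflower} $S^r_{p,k}$ has edges $\tau\cup P_1,\dots,\tau\cup P_k$, where the \emph{kernel} $\tau$ and the \emph{petals} $P_i$ are pairwise disjoint, $|\tau|=r-p$ and $|P_i|=p$. For $k\ge2$ it has sparseness $1$.

\begin{theorem}\label{thm:sunflower}
Let $1\le p\le r$ be fixed integers. Then, as $k\to\infty$,
\[
w(S^r_{p,k})=\Theta\big(k^{\lceil r/p\rceil}\big)
\qquad\text{and}\qquad
\lambda(S^r_{p,k})=\Theta\big(k^{r/p}\big).
\]
\end{theorem}

So linear algebra gives the right order of magnitude for a sunflower exactly when $p$ divides $r$. For example, for $k$ triples that share one vertex and are otherwise disjoint, the answer is $\Theta(k^2)$, but no vector space, matroid or polymatroid certifies more than $O(k^{3/2})$.

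Our main theorem describes what the method can guarantee for each uniformity and each sparseness.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $1\le s\le r$ be integers, and let $\ell=r-s+1$. Below, $H$ ranges over $r$-uniform hypergraphs with $s(H)=s$, and implied constants depend only on $r$.
\begin{enumerate}[(i)]
\item If $s=r$ or $r=2$, then $w(H)=O(\lambda(H))$.
\item If $s=r-1\ge2$, then $w(H)=O\big(\lambda(H)\log(2+\lambda(H))\big)$. For every $\epsilon>0$ there are $H$ with arbitrarily large $\lambda(H)$ and
\[
w(H)\ge\lambda(H)\,(\log\lambda(H))^{1-\epsilon}.
\]
\item If $s\le r-2$, then $w(H)=O(\lambda(H)^{\ell})$. There are $H$ with arbitrarily large $\lambda(H)$ and
\[
w(H)=\Omega\big(\lambda(H)^{2-2/\ell}\big).
\]
\end{enumerate}
\end{theorem}

In particular, Conjecture~\ref{conj} fails by an unbounded factor whenever $r\ge3$ and $s<r$, and only then. The case $s=r$ of (i) follows from~\cite{BTT,Ter} and is included for completeness.

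The remaining case of (i) concerns graphs with a vertex of degree one, for which the minimum degree bounds say nothing. Here even trees behave in many different ways. Their weak saturation numbers were studied by Faudree, Gould and Jacobson~\cite{FGJ}, and Chen, Liu and Yang~\cite{CLY} showed that caterpillars realize every exponent between $1$ and $2$ in the number of vertices. We determine the order of magnitude for all graphs at once. Say that a graph $H$ \emph{avoids} a pair $(a,b)$ of positive integers if it has no edge $xy$ with $d_H(x)\le b$ and $d_H(y)\le a$. Let
\[
T_n(H)=\{(a,b)\in[n-1]^2\mid H\text{ avoids }(a,b)\}.
\]

\begin{theorem}\label{thm:graphs}
Let $H$ be a non-empty graph. Then for all $n\ge3|V(H)|$,
\[
\max\Big\{|E(H)|-1,\ \frac{|T_n(H)|}{32}\Big\}\le\rhosat(n,H)\le\wsat(n,H)\le3|E(H)|+288\,|T_n(H)|.
\]
\end{theorem}

Thus, up to an absolute constant factor, $\wsat(n,H)$ depends only on the number of edges of $H$ and on the pairs of degrees that occur on its edges. The graph $H$ may grow with $n$.

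\paragraph{Proof Strategy}
To bound $\lambda(H)$ from above we need an argument that applies to every polymatroid and has no counterpart for saturation processes. It is Proposition~\ref{prop:intersection}: among many sets of rank at most $\gamma$, one can find $m$ disjoint $q$-tuples whose intersections together have rank $O_q(m^{1/q}\gamma)$. A process, on the other hand, may have to build one whole set from each tuple, at a total cost of order $m\gamma$. The proof conditions on a few random sets, in the spirit of the pinning argument of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}. Applied to stars, it gives the upper bound on $\lambda$ in Theorem~\ref{thm:sunflower}. The lower bound on $w$ is proved by a combinatorial descent in the uniformity.

For the positive results we use generic tensor products, as in~\cite{Lov,Alon,Kal}. The new point is that products of many different shapes can be combined into one $1$-polymatroid while losing only a constant factor. The same fact allows us to encode a system of implications by complete bipartite graphs of different shapes. Iterating Proposition~\ref{prop:intersection} along a tree then gives the examples in (ii). This way of amplifying a gap resembles the lexicographic products of~\cite{BKL}.

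\paragraph{Paper Structure}
Section~\ref{sec:prelim} reduces the problem to families of sparseness $1$. Section~\ref{sec:intersection} contains the intersection inequality, and Section~\ref{sec:sunflower} proves Theorem~\ref{thm:sunflower}. In Section~\ref{sec:boxes} we construct box polymatroids, and in Section~\ref{sec:graphs} we prove Theorem~\ref{thm:graphs}. Section~\ref{sec:log} treats families of graphs. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and Section~\ref{sec:questions} lists open questions.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$ and $[0]=\emptyset$. Isolated vertices of a pattern play no role, so we identify a hypergraph $G$ with its edge set, and $V(G)$ is the union of its edges. The link of a vertex set $U$ is $L_G(U)=\{e\setminus U\mid U\seq e\in G\}$. An \emph{arc} of a graph is an edge with one of its two orientations. Real vectors are \emph{generic} if all their coordinates are algebraically independent over $\mathbb Q$.

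\section{Preliminary facts about weak saturation}\label{sec:prelim}

\subsection{Closures and spanning}

For a polymatroid $\rho$ put $\rho(A\mid B)=\rho(A\cup B)-\rho(B)$. This quantity is non-increasing in $B$. As a function of $A$ it is a polymatroid, and a $1$-polymatroid if $\rho$ is one. We say that $B$ \emph{spans} $A$ if $\rho(A\mid B)=0$.

The \emph{$\mc H$-closure} of $F\seq K_n^r$ is obtained by adding edges that create copies of members of $\mc H$ for as long as possible. It is monotone in $F$. By submodularity, in a weakly $\mc H$-saturated polymatroid every hypergraph spans its $\mc H$-closure.

\begin{proposition}[{\cite{Tuza}; see \cite[Proposition 2.4]{Ter}}]\label{prop:tuza}
Let $H$ be an $r$-uniform hypergraph with $s(H)=s\ge1$, and let $Z\seq[n]$ satisfy $|Z|\ge|V(H)|$. Then $\{e\in K_n^r\mid |e\setminus Z|\le s-1\}$ is weakly $H$-saturated.
\end{proposition}

\subsection{Pendant families}

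\begin{definition}
A finite family $\mc L$ of $\ell$-uniform hypergraphs is \emph{pendant} if every member has at least two edges and some member has a vertex of degree one.
\end{definition}

Let $v$ be the largest number of vertices in a member of a pendant family $\mc L$. By Proposition~\ref{prop:tuza}, every hypergraph that contains $K_v^\ell$ is weakly $\mc L$-saturated. Hence $\wsat(n,\mc L)$ and $\rhosat(n,\mc L)$ are non-increasing for $n\ge v$. We denote their limits by $w(\mc L)$ and $\lambda(\mc L)$. The polymatroid $\min(|G|,1)$ shows that $\lambda(\mc L)\ge1$.

\begin{proposition}\label{prop:poly-upper}
Every pendant family of $\ell$-uniform hypergraphs satisfies $w(\mc L)=O_\ell(\lambda(\mc L)^\ell)$.
\end{proposition}

\begin{proof}
Among all $L\in\mc L$ and all edges $e\in L$ containing a vertex of degree one, choose a pair that minimizes $m=|V(L\setminus\{e\})|$. The function $G\mapsto\min(|V(G)|,m)/\ell$ is a $1$-polymatroid. It is weakly $\mc L$-saturated, because deleting an edge from a member of $\mc L$ either preserves the vertex set or leaves at least $m$ vertices. So $\lambda(\mc L)\ge m/\ell$. Since $|V(L)|\le m+\ell$, Proposition~\ref{prop:tuza} gives $w(\mc L)\le\binom{m+\ell}{\ell}$.
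\end{proof}

\subsection{Reduction to links}

Let $H$ be $r$-uniform with $s(H)=s\ge1$, and let $\ell=r-s+1$. The non-empty links of $(s-1)$-sets in $H$ form a family $\mc L_H$ of $\ell$-uniform hypergraphs. By the definition of sparseness, this family is pendant.

\begin{proposition}\label{prop:links}
We have $w(H)\le w(\mc L_H)$ and $\lambda(H)\ge\lambda(\mc L_H)/\binom r{s-1}$.
\end{proposition}

\begin{proof}
For $s=1$ there is nothing to prove. For $s\ge2$ the first inequality is \cite[Proposition 8.4]{Ter}, where $w(\mc L_H)$ is called $\eta(H)$. For the second, take for every $U\in\binom{[n]}{s-1}$ an optimal weakly $\mc L_H$-saturated $1$-polymatroid $\rho_U$ on $\binom{[n]\setminus U}{\ell}$. Then
\[
\rho(G)=\binom r{s-1}^{-1}\sum_U\rho_U(L_G(U))
\]
is a weakly $H$-saturated $1$-polymatroid with $\rho(K_n^r)\ge\lambda(\mc L_H)\binom n{s-1}/\binom r{s-1}$.
\end{proof}

Conversely, a gap for a pendant family yields a gap for a single hypergraph of any sparseness $s\ge2$.

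\begin{proposition}\label{prop:lift}
Let $\mc L$ be a pendant family of $\ell$-uniform hypergraphs, let $s\ge2$, and let $r=\ell+s-1$. There is an $r$-uniform hypergraph $H$ with $s(H)=s$ such that
\[
w(H)\ge w(\mc L)\Big/\binom r{s-1}\qquad\text{and}\qquad\lambda(H)\le\lambda(\mc L).
\]
\end{proposition}

\begin{proof}
Let $v$ be the largest number of vertices in a member of $\mc L$. For $L\in\mc L$ take disjoint sets $V(L)$, $U_L$, $W_L$ with $|U_L|=s-1$ and $|W_L|=v+r$. Let $H_L$ consist of the edges $U_L\cup e$ for $e\in L$, together with all $r$-subsets of $V(L)\cup U_L\cup W_L$ that do not contain $U_L$. Let $H$ be the disjoint union of the hypergraphs $H_L$.

The link of $U_L$ is $L$. The link of any other $(s-1)$-set $U\seq V(H_L)$ contains all $\ell$-subsets of $W_L\setminus U$, so it contains $K_v^\ell$ even after the deletion of an edge. Hence no set of size less than $s$ lies in exactly one edge. If $x$ has degree one in $L$, then $U_L\cup\{x\}$ does. So $s(H)=s$.

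Let $n$ be large, let $F\seq K_n^r$ be weakly $H$-saturated, and follow the link of an $(s-1)$-set $U$ during the process. Each edge added to this link creates a copy of a member of $\mc L$, unless the link already contains $K_v^\ell$. Therefore $L_F(U)$ is weakly $\mc L$-saturated. Summing over $U$ gives $\binom r{s-1}|F|\ge w(\mc L)\binom n{s-1}$.

Now let $\rho$ be a weakly $H$-saturated $1$-polymatroid on $K_n^r$. Fix $Z\seq[n]$ of size $m\ge|V(H)|$, and let $B=\{e\mid|e\setminus Z|\le s-2\}$. For an $(s-1)$-set $U$ outside $Z$ and $G\seq\binom Z\ell$, put
\[
\rho_U(G)=\rho\big(\{U\cup e: e\in G\}\ \big|\ B\big).
\]
A copy of $L\in\mc L$ in $Z$ extends to a copy of $H$ in which $U_L$ is mapped onto $U$ and all other vertices are mapped into $Z$. The edges of this copy that do not contain $U$ lie in $B$. Hence $\rho_U$ is a weakly $\mc L$-saturated $1$-polymatroid. By Proposition~\ref{prop:tuza},
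\[
\rho(K_n^r)\le|B|+\binom n{s-1}\rhosat(m,\mc L).
\]
As $|B|=O_m(n^{s-2})$, it remains to let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Intersections in polymatroids}\label{sec:intersection}

\begin{proposition}\label{prop:intersection}
Let $q,j,m$ be positive integers with $m\le j^q$. Let $\rho$ be a polymatroid, and let $(X_z)_{z\in I}$ be subsets of its ground set with $\rho(X_z)\le\gamma$, where $I$ is finite and $|I|\ge q(j+m)$. Then there are pairwise disjoint $q$-sets $S_1,\dots,S_m\seq I$ such that
\[
\rho\Big(\bigcup_{i=1}^m\ \bigcap_{z\in S_i}X_z\Big)\le qj\gamma.
\]
\end{proposition}

\begin{proof}
Write $X_S=\bigcap_{z\in S}X_z$ and $X^B=\bigcup_{z\in B}X_z$. Let $g_a(t)$ be the expectation of $\rho(X_S\mid X^B)$ over a uniformly random pair of disjoint sets $S,B\seq I$ with $|S|=a$ and $|B|=t$. Then $g_1(0)\le\gamma$, and $g_a(t)$ is non-increasing in $t$.

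Given $S$ and $B$, choose distinct random elements $z_1,\dots,z_j\notin S\cup B$, and put $Y_i=X_S\cap X_{z_i}$. Since $Y_i$ lies in both $X_S$ and $X_{z_i}$,
\[
\rho(X_S\mid X^B)\ge\sum_{i=1}^j\rho(Y_i\mid X^B\cup Y_1\cup\dots\cup Y_{i-1})
\ge\sum_{i=1}^j\rho\big(Y_i\mid X^{B\cup\{z_1,\dots,z_{i-1}\}}\big).
\]
Taking expectations gives $g_a(t)\ge j\,g_{a+1}(t+j-1)$ whenever $a+t+j\le|I|$. Hence $g_q(t)\le\gamma/j^{q-1}$ for $t=(q-1)(j-1)$.

Finally, choose uniformly random pairwise disjoint sets $B,S_1,\dots,S_m$ with $|B|=t$ and $|S_i|=q$. Then
\[
\mathbb E\,\rho\Big(\bigcup_iX_{S_i}\Big)\le\mathbb E\,\rho(X^B)+m\,g_q(t)\le(q-1)(j-1)\gamma+j\gamma\le qj\gamma.\qedhere
\]
\end{proof}

\section{Sunflowers}\label{sec:sunflower}

In this section we prove the four bounds of Theorem~\ref{thm:sunflower}. Throughout, $n$ is sufficiently large in terms of $r$ and $k$.

\subsection{Upper bounds}

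Let $m=k+r$, and let $\St(\sigma)=\{e\in K_n^r\mid\sigma\seq e\}$ be the \emph{star} of a vertex set $\sigma$.

\begin{proposition}\label{prop:stars}
Let $|\sigma|\le r-p$, and let $P_1,\dots,P_m$ be disjoint $p$-sets outside $\sigma$. Then $\St(\sigma)$ lies in the $S^r_{p,k}$-closure of $\bigcup_i\St(\sigma\cup P_i)$.
\end{proposition}

\begin{proof}
Given $e\in\St(\sigma)$, choose $\tau$ with $\sigma\seq\tau\seq e$ and $|\tau|=r-p$. Choose $k-1$ of the sets $P_i$ that are disjoint from $e$. The corresponding edges $\tau\cup P_i$ form a copy of $S^r_{p,k}$ together with $e$.
\end{proof}

\begin{proposition}
We have $w(S^r_{p,k})\le m^{\lceil r/p\rceil}$ and $\lambda(S^r_{p,k})\le m\big(p\lceil m^{1/p}\rceil\big)^{r-p}$.
\end{proposition}

\begin{proof}
We claim that if $r-ip\le|\sigma|\le r$, then $\St(\sigma)$ lies in the closure of at most $m^i$ edges. This is trivial for $i=0$. For $i\ge1$ we may shrink $\sigma$ so that $r-ip\le|\sigma|\le r-p$, and then apply Proposition~\ref{prop:stars} and induction. Taking $\sigma=\emptyset$ gives the first bound.

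Let $\rho$ be a weakly $S^r_{p,k}$-saturated $1$-polymatroid, and let $\gamma_c$ be the maximum of $\rho(\St(\sigma))$ over $c$-sets $\sigma$. Proposition~\ref{prop:stars} gives $\gamma_{r-p}\le m$. For $|\sigma|=c<r-p$, apply Proposition~\ref{prop:intersection} with $q=p$, $j=\lceil m^{1/p}\rceil$ and $X_z=\St(\sigma\cup\{z\})$ for $z\notin\sigma$. We obtain disjoint $p$-sets $P_1,\dots,P_m$ such that $\bigcup_i\St(\sigma\cup P_i)$ has rank at most $pj\gamma_{c+1}$. This union spans $\St(\sigma)$ by Proposition~\ref{prop:stars}. So $\gamma_c\le pj\gamma_{c+1}$, and $\rho(K_n^r)=\gamma_0\le m(pj)^{r-p}$.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}
We have $\lambda(S^r_{p,k})=\Omega(k^{r/p})$.
\end{proposition}

\begin{proof}
Let $t$ be the largest integer with $\binom{t+p-1}p\le k-1$, so that $t=\Theta(k^{1/p})$. Assign generic linear forms in $t$ variables to the vertices, and assign to each vertex set the product of its forms. Any $k-1$ disjoint $p$-sets span the space of forms of degree $p$, since their products can be specialized to include all monomials of that degree. Multiplying by the form of the kernel shows that each edge of a copy of $S^r_{p,k}$ lies in the linear span of the others. By the same specialization, the edges of $K_n^r$ span all forms of degree $r$. This gives a weakly saturated matroid of rank $\binom{t+r-1}r$.
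\end{proof}

For the last bound we need a stronger induction hypothesis. Fix $p$, and let
\[
\mc S(r,k)=\{S^r_{p',k}\mid1\le p'\le\min(p,r)\}.
\]
For $r\ge p$ we have $\wsat(n,S^r_{p,k})\ge\wsat(n,\mc S(r,k))$, so the next statement completes the proof of Theorem~\ref{thm:sunflower}.

\begin{proposition}
For fixed $p,r\ge1$, all sufficiently large $k$ and all $n\ge rk$, we have $\wsat(n,\mc S(r,k))=\Omega(k^{\lceil r/p\rceil})$.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r\le p$ it suffices to note that a weakly saturated hypergraph has at least $k-1$ edges.

Let $r>p$, and put $u=r-p$ and $k'=\lfloor k/2^{r+1}\rfloor$. Let $F$ be weakly $\mc S(r,k)$-saturated. Let $F'$ consist of the $u$-sets that lie in at least $k/2$ edges of $F$. Then
\begin{equation}\label{eq:descent}
|F|\ge k|F'|/2^{r+1}.
\end{equation}
Let $C$ be the $\mc S(u,k')$-closure of $F'$. Call an $r$-set \emph{covered} if it belongs to $F$ or contains a member of $C$. We claim the following.

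\medskip
\noindent$(*)$\ \emph{If $u\le|\tau|<r$ and $\tau$ is the kernel of a sunflower formed by $k-1$ covered $r$-sets, then $\tau$ contains a member of $C$.}
\medskip

If at least $k/2$ of these $r$-sets belong to $F$, then every $u$-subset of $\tau$ belongs to $F'$. Otherwise at least $k/2-1$ of them contain members of $C$, and we choose one member in each. We may assume that none of the chosen sets lies inside $\tau$. At least $(k/2-1)/2^{r-1}\ge k'$ of them have the same intersection $\tau_0$ with $\tau$. They form a $u$-uniform sunflower with kernel $\tau_0$, whose petals lie outside $\tau$ and have size between $1$ and $\min(p,u)$. Any $u$-set $A$ with $\tau_0\seq A\seq\tau$ extends this sunflower, so $A\in C$. This proves $(*)$.

Applying $(*)$ at each step of the process that starts from $F$ shows that every $r$-set is covered. Since $n\ge rk$, we can then apply $(*)$ to every $u$-set $\tau$, and get $C=K_n^u$. So $F'$ is weakly $\mc S(u,k')$-saturated. The result follows from the induction hypothesis and~\eqref{eq:descent}.
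\end{proof}

\section{Box polymatroids}\label{sec:boxes}

\begin{definition}
A \emph{box} is a pair $(a,b)$ of powers of two, where $1=2^0$ is allowed. Choose generic vectors $f(x)\in\R^a$ and $g(x)\in\R^b$ for $x\in[n]$. For a graph $G\seq K_n$ put
\[
\phi_{a,b}(G)=\dim\operatorname{span}\{f(x)\otimes g(y)\mid(x,y)\text{ is an arc of }G\}.
\]
A \emph{staircase} is a finite set $\mc A$ of boxes with distinct first coordinates and distinct second coordinates. For a staircase we define
\[
\Phi_{\mc A}(G)=\sum_{(a,b)\in\mc A}\phi_{a,b}(G),\qquad
\rho_{\mc A}(G)=\min_{G'\seq G}\Big(\tfrac18\Phi_{\mc A}(G')+|G\setminus G'|\Big).
\]
\end{definition}

The functions $\phi_{a,b}$ and $\Phi_{\mc A}$ are polymatroids. We have $\phi_{a,b}(G)\le ab$, with equality if $G$ has $a$ vertices of degree at least $b$. The function $\rho_{\mc A}$ is a $1$-polymatroid by the standard convolution construction~\cite{Edm}: for submodularity, use the union and the intersection of two minimizers.

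The constant in the following estimate does not depend on the number of boxes.

\begin{proposition}\label{prop:load}
Let $L\seq K_n$ avoid every box of a staircase $\mc A$. Then for every non-empty $Q\seq L$,
\[
\Phi_{\mc A}(Q\mid L\setminus Q)\le8(|Q|-1).
\]
\end{proposition}

\begin{proof}
Fix $(a,b)\in\mc A$. Call $f(x)\otimes\R^b$ the \emph{row} of $x$, and $\R^a\otimes g(y)$ the \emph{column} of $y$. Since $L$ avoids $(a,b)$, the vector of each arc of $Q$ lies in the row of some $x\in V(Q)$ with $d_L(x)>b$, or in the column of some $y\in V(Q)$ with $d_L(y)>a$. By genericity, the dimension of such a row modulo the vectors of $L\setminus Q$ is at most
\[
\max\{0,\ b-d_L(x)+d_Q(x)\}\le\frac{b}{d_L(x)-1}\,(d_Q(x)-1).
\]
By convexity it suffices to check this inequality for $d_Q(x)=1$ and $d_Q(x)=d_L(x)$, where it is clear.

Now sum over the boxes. For a fixed $x$, the relevant values of $b$ are distinct powers of two not exceeding $d_L(x)-1$. So the rows of $x$ contribute at most $2(d_Q(x)-1)$ in total. The same holds for columns. Therefore
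\[
\Phi_{\mc A}(Q\mid L\setminus Q)\le4\sum_{x\in V(Q)}(d_Q(x)-1)=8|Q|-4|V(Q)|\le8(|Q|-1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:box-saturated}
Let $\mc A$ be a staircase. If $L$ avoids every box of $\mc A$, then $\rho_{\mc A}(L\setminus\{e\})=\rho_{\mc A}(L)$ for all $e\in L$. If $G$ is a union of such graphs $L$, then $\rho_{\mc A}(G)=\Phi_{\mc A}(G)/8$.
\end{proposition}

\begin{proof}
Let $G'$ be any graph that does not contain $L$. Proposition~\ref{prop:load} with $Q=L\setminus G'$ and submodularity give
\begin{equation}\label{eq:absorb}
\tfrac18\Phi_{\mc A}(G'\cup L)\le\tfrac18\Phi_{\mc A}(G')+|L\setminus G'|-1.
\end{equation}
If $G'$ is a minimizer for $L\setminus\{e\}$, then the right side equals $\rho_{\mc A}(L\setminus\{e\})$ and the left side is at least $\rho_{\mc A}(L)$. This proves the first statement. For the second, \eqref{eq:absorb} shows that a minimizer for $G$ contains every such $L\seq G$, so it equals $G$.
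\end{proof}

We also need a description of the graphs of small rank.

\begin{proposition}\label{prop:cover}
If $\phi_{a,b}(G)<ab/4$, then there are sets $X,Y\seq V(G)$ with $|X|<a$ and $|Y|<b$ such that every arc $(x,y)$ of $G$ has $x\in X$ or $y\in Y$.
\end{proposition}

\begin{proof}
Let $D$ be a maximal set of arcs of $G$ with all out-degrees at most $b$ and all in-degrees at most $a$. If $|D|<ab$, take for $X$ the vertices of out-degree $b$ and for $Y$ the vertices of in-degree $a$.

Otherwise keep exactly $ab$ arcs of $D$. Replace all vectors $f(x)$ and $g(x)$ by independent uniformly random standard basis vectors; this cannot increase the rank. Two distinct arcs receive the same tensor with probability $1/b$ if they share a tail, $1/a$ if they share a head, and $1/(ab)$ otherwise. So the expected number of arcs that receive the same tensor as a given arc, including itself, is at most $4$. The number of distinct tensors is the sum over all arcs of the reciprocals of these multiplicities. By Jensen's inequality its expectation is at least $ab/4$. Distinct basis tensors are linearly independent, so $\phi_{a,b}(G)\ge ab/4$, a contradiction.
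\end{proof}

\section{Weak saturation numbers of graphs}\label{sec:graphs}

\subsection{Two tools for constructions}

\begin{proposition}\label{prop:order}
Let $|V|\le n$. Suppose that some subsets of $V$ are given, each labelled by a power of two larger than its size, and that no label is used more than $h$ times. Then $V$ can be embedded in $[n]$ so that every set with label $c$ lands in $[2h(c-1)]$.
\end{proposition}

\begin{proof}
Place the sets in increasing order of their labels. Those with label at most $c$ have at most $h\sum_{2^i\le c}(2^i-1)\le2h(c-1)$ elements in total.
\end{proof}

For an arc $(u,u')$ of a graph $L$, let $N(u,u')$ denote the set of neighbours of $u$ other than $u'$.

\begin{proposition}\label{prop:twins}
Let $x\ne y$. Suppose that $G\seq K_n$ contains all pairs $\{x,z\}$ with $z<y$ and all pairs $\{z,y\}$ with $z<x$. Suppose also that $G$ contains three vertex-disjoint copies of $L$, in each of which $N(u,u')\seq[y-1]$ and $N(u',u)\seq[x-1]$. Then $\{x,y\}$ lies in the $L$-closure of $G$.
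\end{proposition}

\begin{proof}
One of the three copies contains neither $x$ nor $y$. In this copy replace $u$ by $x$ and $u'$ by $y$. All edges of the new copy, except possibly $\{x,y\}$, belong to $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graphs}}

Write $T=T_n(H)$. This set is symmetric and closed under decreasing a coordinate.

The uniform matroid $\min(|G|,|H|-1)$ gives $\rhosat(n,H)\ge|H|-1$. Let $\mc A$ be the set of coordinatewise maximal boxes in $T$. It is a staircase. Rounding down to powers of two shows that $T\seq\bigcup_{(a,b)\in\mc A}[2a]\times[2b]$. By Proposition~\ref{prop:box-saturated}, the $1$-polymatroid $\rho_{\mc A}$ is weakly $H$-saturated. As $K_n$ is a union of copies of $H$, the same proposition gives
\[
\rho_{\mc A}(K_n)=\frac18\sum_{(a,b)\in\mc A}ab\ge\frac{|T|}{32}.
\]

We turn to the upper bound. For $u\in V(H)$ let $c(u)$ be the least power of two with $c(u)\ge d_H(u)$. Then $c(u)-1\le2(d_H(u)-1)$. Consider the pairs $(c(u),c(u'))$ over all arcs $(u,u')$ of $H$, and select one arc for each coordinatewise minimal pair. Take three disjoint copies of $H$. In each copy and for each selected arc, label $N(u,u')$ by $c(u)$ and $N(u',u)$ by $c(u')$. The minimal pairs form a staircase, so each label is used at most six times. By Proposition~\ref{prop:order}, we can place the copies in $K_n$ so that every set with label $c$ lies in $[12(c-1)]$.

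Let $F$ consist of the three copies and of all pairs $\{x,y\}$ with $(\lceil x/24\rceil,\lceil y/24\rceil)\in T$. Then $|F|\le3|H|+288|T|$. Add the missing pairs in increasing order of $x+y$. For a missing pair $\{x,y\}$, some arc $(u,u')$ of $H$ satisfies $d_H(u)\le\lceil y/24\rceil$ and $d_H(u')\le\lceil x/24\rceil$. Consequently
\[
12(c(u)-1)<y\qquad\text{and}\qquad12(c(u')-1)<x.
\]
By minimality, these inequalities also hold for a selected arc. So Proposition~\ref{prop:twins} applies, and $F$ is weakly $H$-saturated.\qed

\section{Families of graphs}\label{sec:log}

The construction in Section~\ref{sec:graphs} starts with whole copies of $H$. For a family this is too expensive, since some members may be huge, and they have to be built with the help of other members. We show that this costs at most a logarithmic factor, and that almost all of this loss can occur.

\subsection{Upper bound}

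\begin{theorem}\label{thm:log-upper}
Every pendant family of graphs satisfies $w(\mc L)=O\big(\lambda(\mc L)\log(2+\lambda(\mc L))\big)$.
\end{theorem}

\begin{proof}
Let $R$ be the least power of two larger than $32\lambda(\mc L)$. Take $n$ large, so that in particular $\rhosat(n,\mc L)<R/32$. There are $J=\log_2R+1$ boxes $(a,b)$ with $ab=R$, and they form a staircase.

Let $\mc A$ be a non-empty set of these boxes. Since $K_n$ avoids all of them, Proposition~\ref{prop:box-saturated} gives $\rho_{\mc A}(K_n)\ge R/8$. Hence the $1$-polymatroid $\min(\rho_{\mc A},R/32)$ is not weakly $\mc L$-saturated. So some copy $L$ of a member of $\mc L$ has an edge $e$ with
\[
\rho_{\mc A}(L\setminus\{e\})<\min\{\rho_{\mc A}(L),\ R/32\}.
\]
By Proposition~\ref{prop:box-saturated}, $L$ fails to avoid some box of $\mc A$. A minimizer $L'$ for $L\setminus\{e\}$ satisfies $\Phi_{\mc A}(L')<R/4$ and $|L\setminus L'|\le R/32+1\le R$.

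Start with all $J$ boxes, and repeatedly delete a box that is not avoided by the graph $L$ just found. We obtain an ordering $(a_1,b_1),\dots,(a_J,b_J)$ of the boxes, copies $L_1,\dots,L_J$ of members of $\mc L$, and subgraphs $L_t'\seq L_t$ such that:
\begin{itemize}
\item $L_t$ has an arc $(u_t,u'_t)$ with $d_{L_t}(u_t)\le b_t$ and $d_{L_t}(u'_t)\le a_t$;
\item $|L_t\setminus L'_t|\le R$, and $\phi_{a_i,b_i}(L'_t)<R/4$ for all $i\ge t$.
\end{itemize}

For $t\in[J+1]$, let $\Gamma_t$ consist of the edges of $K_n$ both of whose orientations $(x,y)$ satisfy
\[
x\le24(a_i-1)\quad\text{or}\quad y\le24(b_i-1)\qquad\text{for every }i\ge t.
\]
Each $\Gamma_t$ is closed under decreasing an endpoint of an edge, and $\Gamma_{J+1}=K_n$. Any pair of positive integers with product at least $2R$ dominates one of our boxes. Hence $\lceil x/24\rceil\lceil y/24\rceil<2R$ for every edge of $\Gamma_1$, and $|\Gamma_1|=O(R\log R)$. It now suffices to show that $\Gamma_{t+1}$ lies in the $\mc L$-closure of $\Gamma_t$ together with at most $3R$ further edges.

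For $i\ge t$, let $X_i,Y_i$ be the sets given by Proposition~\ref{prop:cover} for $L'_t$ and $(a_i,b_i)$. Take three disjoint copies of $L_t$. In each of them label $X_i$ by $a_i$, $Y_i$ by $b_i$, $N(u_t,u'_t)$ by $b_t$, and $N(u'_t,u_t)$ by $a_t$. Each label is used at most twelve times. By Proposition~\ref{prop:order}, we can place the copies so that every set with label $c$ lies in $[24(c-1)]$. Then the copies of $L'_t$ lie in $\Gamma_t$, and at most $3R$ further edges complete the copies of $L_t$.

Every edge of $\Gamma_{t+1}\setminus\Gamma_t$ has an orientation $(x,y)$ with $x>24(a_t-1)$ and $y>24(b_t-1)$. By Proposition~\ref{prop:twins}, these edges can be added in increasing order of $x+y$.
\end{proof}

\subsection{Optimality of the upper bound}

\begin{theorem}\label{thm:log-lower}
For every $\epsilon>0$ there are pendant families of graphs with arbitrarily large $w(\mc L)$ and with $w(\mc L)\ge\lambda(\mc L)(\log\lambda(\mc L))^{1-\epsilon}$.
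\end{theorem}

\begin{proof}
We may assume $\epsilon<1$. Fix an integer $q>1/\epsilon$, and then an integer $j$ so large that
\begin{equation}\label{eq:qj}
j^{q-1}/q>(2qj^q)^{1-\epsilon}.
\end{equation}
Put $m=j^q$ and $d=q(j+m)\le2qj^q$. Below, $h\to\infty$ and implied constants depend on $q$ and $j$.

\medskip\noindent\emph{A system of implications.}
Take the complete rooted $d$-ary tree of height $h$. A \emph{cell} is a set of $q$ children of one node. The \emph{elements} of the system are the nodes and the cells. Their number $J$ satisfies $m^h\le J=O(d^h)$. There are two kinds of implications:
\begin{itemize}
\item $\{z\}\to S$, for every cell $S$ and every $z\in S$;
\item $\{S_1,\dots,S_m\}\to x$, for any $m$ pairwise disjoint cells consisting of children of a node $x$.
\end{itemize}
A set of elements \emph{generates} everything that can be derived from it by repeated use of the implications. If a set of leaves generates an internal node, then it generates at least $m$ children of that node. By induction on the height, we get the following.

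\medskip
\noindent$(**)$\ \emph{A set that generates the root contains $m^h$ leaves or an element that is not a leaf.}

\medskip\noindent\emph{The family.}
Identify the elements with $1,\dots,J$, and let $N$ be the least power of two with $N\ge J$. Put $t_i=N^2$ if $i$ is a leaf and $t_i=N^3$ otherwise. Let
\[
a_i=N^{4i},\quad b_i=N^{4(2J+1-i)},\quad M=a_ib_i=N^{8J+4},\quad\alpha_i=t_ia_i,\quad\beta_i=t_ib_i.
\]
Consider the complete bipartite graphs
\[
B_i=K_{\alpha_i+1,\,\beta_i+1}\qquad\text{and}\qquad C_i=K_{a_i+1,\,b_i+1}.
\]
For each implication $X\to i$, the family $\mc L$ contains the disjoint union of $C_i$ and all $B_x$ with $x\in X$. It also contains the disjoint union of $B_{\rm root}$ and a single edge. This family is pendant.

The boxes $(\alpha_i,\beta_i)$ form a staircase. If $a\le b$ and $\alpha\le\beta$, then $K_{a+1,b+1}$ avoids $(\alpha,\beta)$ whenever $a\ge\alpha$ or $b\ge\beta$. We have $a_k\ge\alpha_i$ for $k>i$, and $b_k\ge\beta_i$ for $k<i$. Hence $B_k$ avoids all of these boxes, and $C_k$ avoids all of them except $(\alpha_k,\beta_k)$.

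\medskip\noindent\emph{Upper bound on $\lambda(\mc L)$.}
Let $\rho$ be a weakly $\mc L$-saturated $1$-polymatroid on $K_n$, with $n$ large. Fix vertex-disjoint copies of all the $B_i$. In $B_i$ mark $a_i$ vertices of the smaller part and $b_i$ vertices of the larger part. Let $D$ be the set of edges of these copies that have a marked endpoint. Then
\[
|D|=\sum_i\big(a_i(\beta_i+1)+b_i(\alpha_i+1)-a_ib_i\big)\le\sum_i2t_iM\le2N^4M.
\]
Each edge of $B_i\setminus D$ forms a copy of $C_i$ with edges of $B_i\cap D$. So in the polymatroid $\rho'=\rho(\,\cdot\mid D)$, the set $\bigcup_{x\in X}B_x$ spans $B_i$ for every implication $X\to i$.

Let $\gamma_t$ be the maximum of $\rho'(B_x)$ over nodes $x$ of height $t$. For a leaf $x$ we have $|B_x\setminus D|\le\alpha_x\beta_x$, so $\gamma_0\le N^4M$. Let $x$ have height $t\ge1$. For a child $z$ of $x$, the set $X_z=B_z\cup\bigcup_{S\ni z}B_S$ is spanned by $B_z$, so $\rho'(X_z)\le\gamma_{t-1}$. Moreover, $B_S\seq\bigcap_{z\in S}X_z$. By Proposition~\ref{prop:intersection}, there are disjoint cells $S_1,\dots,S_m$ of children of $x$ with $\rho'(\bigcup_iB_{S_i})\le qj\gamma_{t-1}$. This union spans $B_x$, so $\gamma_t\le qj\gamma_{t-1}$.

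The closure of $B_{\rm root}$ contains all edges disjoint from it. So it contains a large clique, and therefore equals $K_n$. Thus $\rho(K_n)\le|D|+\gamma_h$, and
\begin{equation}\label{eq:lambda-tree}
\lambda(\mc L)\le3(qj)^hN^4M.
\end{equation}

\medskip\noindent\emph{Lower bound on $w(\mc L)$.}
Let $F\seq K_n$ be weakly $\mc L$-saturated, with $n$ large, and fix a process that starts from $F$. Say that $i$ \emph{appears} at the first moment when the current graph contains a copy of $B_i$. Stop the process when the root appears. For each step, fix a copy of a member of $\mc L$ created at that step, and call its component containing the new edge the \emph{witness} of the step. By the stopping rule, no witness is a single edge. So each witness is a copy of some $B_k$ or some $C_k$.

Let $P$ be the set of elements $i$ that have appeared and for which no witness up to and including the moment of appearance is a copy of $C_i$. If $i\notin P$ has appeared, then there is an implication $X\to i$ such that all elements of $X$ appeared strictly earlier. Hence $P$ generates the root. Since $N^6\ge m^hN^4$, statement $(**)$ gives
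\[
\sum_{i\in P}\alpha_i\beta_i=M\sum_{i\in P}t_i^2\ge m^hN^4M.
\]

List the witnesses in chronological order. For each $i\in P$, also insert a copy of $B_i$ at the moment when $i$ appears, after the witness of that step if there is one. Let $G_t$ be the union of the first $t$ graphs in the list, and let $Q_t=G_t\setminus G_{t-1}$. Each added edge first occurs in the list in its own witness, so $Q_t$ has at most one edge outside $F$.

Put $\Phi=\sum_{i\in P}\phi_{\alpha_i,\beta_i}$. The $t$-th graph avoids all boxes in this sum, unless it is a copy of $C_i$ with $i\in P$. In that case it avoids all the other boxes, and a copy of $B_i$ has been listed earlier. So $\phi_{\alpha_i,\beta_i}$ has already reached its maximum and cannot increase. In both cases, Proposition~\ref{prop:load} and submodularity give
\[
\Phi(G_t)-\Phi(G_{t-1})\le8\max\{0,|Q_t|-1\}\le8|Q_t\cap F|.
\]
The final value of $\Phi$ is $\sum_{i\in P}\alpha_i\beta_i$. Summing over $t$, we obtain
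\begin{equation}\label{eq:w-tree}
w(\mc L)\ge m^hN^4M/8.
\end{equation}

By \eqref{eq:lambda-tree} and \eqref{eq:w-tree},
\[
\frac{w(\mc L)}{\lambda(\mc L)}\ge\frac1{24}\Big(\frac{j^{q-1}}q\Big)^h,
\qquad\text{while}\qquad
\log\lambda(\mc L)=O(J\log J)=O\big(h(2qj^q)^h\big).
\]
By \eqref{eq:qj}, the required inequality holds for all large $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $s=r$, then $\mc L_H$ is $1$-uniform. Let $\delta$ be the smallest number of edges of its members. Any $\delta-1$ singletons are weakly $\mc L_H$-saturated, and so is the uniform matroid of rank $\delta-1$. Hence $w(\mc L_H)=\lambda(\mc L_H)$, and Proposition~\ref{prop:links} gives $w(H)\le r\lambda(H)$. If $r=2$ and $s=1$, then $H$ has at least two edges, and Theorem~\ref{thm:graphs} gives $w(H)=O(\lambda(H))$. This proves (i).

The upper bounds in (ii) and (iii) follow from Proposition~\ref{prop:links}, combined with Theorem~\ref{thm:log-upper} and Proposition~\ref{prop:poly-upper} respectively. They also show that $\lambda(H)\to\infty$ whenever $w(H)\to\infty$.

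For the examples in (ii), apply Proposition~\ref{prop:lift} to the families of Theorem~\ref{thm:log-lower}, with $\epsilon/2$ in place of $\epsilon$.

For the examples in (iii), note that $\ell\ge3$. By Theorem~\ref{thm:sunflower}, the sunflower $S=S^\ell_{\ell-1,k}$ satisfies $w(S)=\Theta(k^2)$ and $\lambda(S)=\Theta(k^{\ell/(\ell-1)})$. So $w(S)=\Theta(\lambda(S)^{2-2/\ell})$. If $s=1$, take $H=S$. If $s\ge2$, apply Proposition~\ref{prop:lift} to $\mc L=\{S\}$.\qed

\section{Open questions}\label{sec:questions}

We have not tried to optimize the constants in Theorem~\ref{thm:main}(i) or in Theorem~\ref{thm:graphs}. In the polynomial case, our bounds do not determine the exponent.

\begin{question}
For $s\le r-2$, what is the infimum of all $\theta$ such that $w(H)=O(\lambda(H)^\theta)$ for $r$-uniform hypergraphs of sparseness $s$? It lies between $2-2/\ell$ and $\ell$. Is it at most $2$?
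\end{question}

By Theorem~\ref{thm:sunflower}, a hypergraph version of Theorem~\ref{thm:graphs} cannot be proved by polymatroids alone.

\begin{question}
For $r\ge3$, is there an explicit parameter that determines $w(H)$ for all $r$-uniform $H$, up to a factor depending only on $r$?
\end{question}

\end{document}
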